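\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\mdim}{\mathrm{mdim}}
\newcommand{\widim}{\mathrm{Widim}}
\newcommand{\st}{\mathrm{St}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wt}{\widetilde}

\title{On the product problem for mean dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mean dimension is monotone, subadditive and homogeneous under products of dynamical systems.
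We prove that it obeys no other law: every function with these three properties
is the mean dimension of the products of some sequence of minimal systems.
In particular, there are infinitely many minimal systems of mean dimension one whose product is minimal and
has mean dimension one.
In the opposite direction, we prove that mean dimension is additive as soon as one of two factors is
a full shift over a polyhedron.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and basic definitions}

Mean dimension was introduced by Gromov \cite{Gromov} and developed by Lindenstrauss and Weiss \cite{LW}.
One would like to compute it for a complicated system from simpler pieces.
This paper treats the most basic way of assembling pieces, the direct product.

We first fix the definitions. Simplicial complexes are always finite, and $\R^n$ carries the maximum norm.
A continuous map $f$ on a compact metric space $(X,d)$ is an \textbf{$\varepsilon$-embedding} if each
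fiber of $f$ has diameter less than $\varepsilon$.
We write $\widim_\varepsilon(X,d)$ for the least dimension of a simplicial complex which receives such a map.
A \textbf{dynamical system} is a compact metrizable space $X$ together with a homeomorphism $T$ of $X$;
we usually omit $T$ from the notation. It is \textbf{minimal} if all orbits are dense.
Given a metric $d$ on $X$, put $d_N(x,y)=\max_{0\le n<N}d(T^nx,T^ny)$. The \textbf{mean dimension}
\[ \mdim(X)=\lim_{\varepsilon\to0}\lim_{N\to\infty}\frac{\widim_\varepsilon(X,d_N)}{N} \]
does not depend on $d$. A product of systems carries the diagonal action, and $X^n$ denotes the product of $n$
copies of $X$.

For a factor map $\pi:X\to Y$, let $\mdim(\pi)$ be the supremum of the mean dimensions of its fibers.
In algebraic dynamics one has the addition formula
\begin{equation}\label{eq: addition}
 \mdim(X)=\mdim(Y)+\mdim(\pi),
\end{equation}
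see \cite{Liang}. Tsukamoto \cite{TsuHur} proved \eqref{eq: addition} for arbitrary systems with $\mdim(Y)=0$.
He also showed that the Hurewicz inequality, namely the part ``$\le$'' of \eqref{eq: addition}, is false in general.
Huo, Ouyang, Shi and Tsukamoto \cite{HOST} recently obtained a valid inequality in which $\mdim(\pi)$ is replaced
by conditional metric mean dimension.

For the projection of a product onto a factor, the Hurewicz inequality is true, and it is the other half of
\eqref{eq: addition} that is in question. Three laws are known:
\begin{equation}\label{eq: laws}
\begin{gathered}
 \mdim(X)\le \mdim(X\times Y),\qquad \mdim(X\times Y)\le\mdim(X)+\mdim(Y),\\
 \mdim(X^n)=n\,\mdim(X).
\end{gathered}
\end{equation}
The first is elementary, the second is due to Lindenstrauss and Weiss \cite{LW}, and the third to
Jin and Qiao \cite{JQ}. Tsukamoto \cite{TsuShift} found the first example where the second inequality is strict.
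He computed the mean dimension of full shifts over finite dimensional compacta and used the classical
failure of additivity for topological dimension, which goes back to Pontryagin \cite{Pontryagin}.
This leaves the following problem.

\begin{problem}\label{problem}
Which values can the mean dimensions of the products of a family of systems take?
In particular, must $\mdim(X\times Y)$ exceed $\mdim(X)$ when both factors have positive finite mean dimension?
\end{problem}

For topological dimension, questions of this kind are answered by Bockstein's product formula and
Dranishnikov's realization theorem; see \cite{Dranishnikov}.
There the answer to the second question is affirmative, because multiplication by a compactum of positive dimension
raises any finite dimension by at least one.

\subsection{Main results}

Let $\mathcal N$ be the set of sequences $k=(k_1,k_2,\dots)$ of nonnegative integers with only finitely many
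nonzero terms. We order it coordinatewise. Our first theorem solves Problem \ref{problem} completely.

\begin{theorem}\label{theorem: main}
For a function $\varphi:\mathcal N\to[0,\infty)$ the following are equivalent.
\begin{enumerate}
\item There are dynamical systems $X_1,X_2,\dots$ such that
\[ \mdim\left(X_1^{k_1}\times X_2^{k_2}\times\cdots\right)=\varphi(k)\qquad\text{for all }k\in\mathcal N. \]
\item There are systems as in $(1)$ for which $X_1\times X_2\times\cdots$ is minimal.
\item For all $k,l\in\mathcal N$ and all integers $n\ge0$,
\[ \varphi(k)\le\varphi(k+l)\le\varphi(k)+\varphi(l),\qquad \varphi(nk)=n\varphi(k). \]
\end{enumerate}
\end{theorem}

Thus \eqref{eq: laws} is the complete list of laws, even for minimal systems.
Taking $\varphi(k)=\max\{bk_2,\ ak_1+(c-a)k_2\}$ gives the answer for two factors.

\begin{corollary}\label{cor: two}
Let $a,b,c$ be nonnegative numbers. Minimal systems $X,Y$ with
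$\mdim(X)=a$, $\mdim(Y)=b$ and $\mdim(X\times Y)=c$ exist if and only if $\max(a,b)\le c\le a+b$.
\end{corollary}

The case $a=b=c=1$ gives a factor map between minimal systems for which the three terms of
\eqref{eq: addition} are all equal to one.
Taking $\varphi(k)=t\max_ik_i$ and using Lemma \ref{lemma: products} gives a more extreme collapse.

\begin{corollary}\label{cor: infinite}
For every $t>0$ there are minimal systems $X_1,X_2,\dots$, each of mean dimension $t$, such that
$X_1\times X_2\times\cdots$ is minimal and has mean dimension $t$.
\end{corollary}

\begin{remark}
A minimal system of mean dimension less than $1/2$ embeds in the shift on $[0,1]^\Z$ \cite{GT}.
So one real number per unit of time is enough to record simultaneously the independent orbits of
infinitely many systems, each of mean dimension $0.49$.
\end{remark}

\begin{remark}
Full shifts over finite dimensional alphabets cannot give these results.
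By \cite{TsuShift} and Bockstein's theory, $\mdim(K^\Z)$ is the largest cohomological dimension of $K$ over a field.
Each such dimension is additive under products, and it is at least one if $\dim K>0$. So every factor of positive
mean dimension makes a positive contribution over every field. Spreading the symbols over long blocks makes this
contribution small but not zero. We remove it by modifying the system on an infinite sequence of time scales.
\end{remark}

Our second theorem shows that no loss occurs in the presence of a polyhedral full shift,
however complicated the other factor is.

\begin{theorem}\label{theorem: additive}
For every dynamical system $X$ and every nonempty simplicial complex $K$,
\[ \mdim\left(X\times K^\Z\right)=\mdim(X)+\dim K. \]
\end{theorem}

We consider only $\Z$-actions, and we do not give a formula for $\mdim(X\times Y)$ for an arbitrary given pair.

The proof of Theorem \ref{theorem: main} attaches minimal systems to each prime number, in such a way that
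mean dimensions add for equal primes and combine by taking the maximum for different primes.
The use of different primes is Pontryagin's idea. Modifying a complex simplex by simplex is a standard method
of cohomological dimension theory \cite{Dranishnikov}, and our way of forcing minimality comes from \cite{LW}.
The proof of Theorem \ref{theorem: additive} rests on the Freudenthal suspension theorem.
We learned from \cite{HOST} that finite mean dimension puts approximation problems in the range where that
theorem applies.

\section{Preparations on width and products}

\begin{lemma}\label{lemma: products}
The laws \eqref{eq: laws} hold. Moreover
$\mdim\left(\prod_{i=1}^\infty X_i\right)=\sup_n\mdim(X_1\times\dots\times X_n)$.
\end{lemma}

\begin{proof}
These facts are known, and we recall the short arguments. Give finite products the maximum metric.
For fixed $y$, the map $x\mapsto(x,y)$ is isometric for every $d_N$. This gives the first law.
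A product of $\varepsilon$-embeddings is an $\varepsilon$-embedding, which gives the second.
The map $x\mapsto(x,T^Nx,\dots,T^{(n-1)N}x)$ is an isometric embedding of $(X,d_{nN})$ in $(X^n,d_N)$.
Hence $n\,\mdim(X)\le\mdim(X^n)$, and the third law follows.

For an infinite product, use the maximum of metrics on the $X_i$ whose diameters tend to zero.
For each $\varepsilon$, all but finitely many factors can then be ignored in constructing $\varepsilon$-embeddings.
This proves ``$\le$'' in the last assertion, and ``$\ge$'' follows from the first law.
\end{proof}

\begin{lemma}\label{lemma: approximation}
Let $j:(X,d)\to P$ be an $\varepsilon$-embedding of a compact metric space in a simplicial complex.
Let $\Phi$ be a continuous map from $X$ to a normed space such that $d(x,x')<\varepsilon$ implies
$\norm{\Phi(x)-\Phi(x')}<\eta$.
After replacing $P$ by a subcomplex of a subdivision which contains $j(X)$, there is a piecewise linear map $\Phi'$
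on $P$ such that $\norm{\Phi'(j(x))-\Phi(x)}<\eta$ for all $x$, and every value of $\Phi'$ is at distance less than
$\eta$ from $\Phi(X)$.
\end{lemma}

\begin{proof}
Subdivide $P$ so that the preimage of each open star $\st(v)$ has diameter less than $\varepsilon$.
Keep only the simplices whose interiors meet $j(X)$, together with their faces.
For each vertex $v$ choose $x_v\in j^{-1}(\st(v))$, put $\Phi'(v)=\Phi(x_v)$, and extend linearly.
If $j(x)$ is interior to a simplex $\sigma$, then $d(x,x_v)<\varepsilon$ for all vertices $v$ of $\sigma$.
By convexity $\Phi'(\sigma)$ lies in the open $\eta$-ball around $\Phi(x)$.
\end{proof}

\section{Proof of Theorem \ref{theorem: main}}

\subsection{Modifying a complex at a prime}

We use the following form of localization away from a prime $p$ \cite[Chapter II]{HMR}.
Every simply connected countable CW complex $A$ is a subcomplex of a simply connected countable CW complex $A[1/p]$
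such that the inclusion induces, on reduced integral homology, the natural map
\[ \wt H_*(A)\to\wt H_*(A)\otimes\Z[1/p]=\wt H_*(A[1/p]). \]
By the universal coefficient theorem,
\begin{equation}\label{eq: localization}
 \wt H_*(A[1/p];\F_p)=0,\qquad H_*(A[1/p],A;F)=0\quad\text{if $F$ is a field with }\operatorname{char}F\neq p.
\end{equation}

Let $P$ be a simplicial complex. By induction on dimension we assign to each simplex $\sigma$ of $P$ a simply
connected countable CW complex $\wt\sigma$ and a map $\rho:\wt\sigma\to\sigma$.
For a subcomplex $Q\subset P$ we write $\wt Q=\bigcup_{\sigma\subset Q}\wt\sigma$.

If $\dim\sigma\le2$, let $\wt\sigma=\sigma$ and let $\rho$ be the identity. Suppose $\dim\sigma\ge3$.
The complex $\wt{\partial\sigma}$ arises from the $2$-skeleton of $\partial\sigma$, which is simply connected,
by successively gluing simply connected complexes $\wt\tau$ along connected subcomplexes $\wt{\partial\tau}$.
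So it is simply connected by van Kampen's theorem. We set
\[ \wt\sigma=\bigl(\wt{\partial\sigma}\bigr)[1/p], \]
where the new cells for different simplices are kept disjoint. Since $\sigma$ is contractible, $\rho$ extends
from $\wt{\partial\sigma}$ to a map $\wt\sigma\to\sigma$.

We call $\rho:\wt P\to P$ the \textbf{$p$-modification} of $P$.
By construction $\wt Q\cap\wt{Q'}=\wt{Q\cap Q'}$ for subcomplexes $Q,Q'$.

\begin{lemma}\label{lemma: modification}
\begin{enumerate}
\item For subcomplexes $Q'\subset Q$ of $P$, the map $\rho$ induces an isomorphism
$H_*(\wt Q,\wt{Q'};\F_p)\cong H_*(Q,Q';\F_p)$.
\item Let $F$ be a prime field and $\sigma$ a simplex. Then $H_j(\wt\sigma,\wt{\partial\sigma};F)=0$
for $j>\dim\sigma$ if $F=\F_p$, and for $j>2$ if $F\neq\F_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $\wt\sigma$ is $\F_p$-acyclic by \eqref{eq: localization}. Adding one simplex at a time and comparing
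Mayer--Vietoris sequences, we see that $\wt Q\to Q$ is an isomorphism on $\F_p$-homology for every $Q$.
The five lemma gives (1), and hence the first case of (2).
The second case is clear if $\dim\sigma\le2$, and follows from \eqref{eq: localization} otherwise.
\end{proof}

The next proposition is the source of all the loss of dimension.
It is essential that the error term depends only on the number of factors, and not on their dimensions.

\begin{proposition}\label{prop: compression}
For $1\le i\le n$ let $\rho_i:\wt P_i\to P_i$ be the $p_i$-modification of a simplicial complex $P_i$.
The primes $p_i$ need not be distinct. Put
\[ s=2n+\max_p\sum_{i:\,p_i=p}\dim P_i. \]
There is a continuous map $h$ from $\wt P_1\times\dots\times\wt P_n$ to a simplicial complex of dimension at most
$s+1$ with the following property.
If $h(x_1,\dots,x_n)=h(x'_1,\dots,x'_n)$ then, for every $i$, the points $\rho_i(x_i)$ and $\rho_i(x_i')$
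lie in two simplices of $P_i$ which intersect.
\end{proposition}

\begin{proof}
The product $P_1\times\dots\times P_n$ is a complex of convex cells $e=\sigma_1\times\dots\times\sigma_n$.
Put $\wt e=\wt\sigma_1\times\dots\times\wt\sigma_n$. This is a CW complex because its factors are countable.
Let $\wt{\partial e}$ be the union of the $\wt{e'}$ over the proper faces $e'$ of $e$,
and let $e^{(s+1)}$ be the union of the faces of $e$ of dimension at most $s+1$.
By induction on $\dim e$ we construct $h$ so that
\begin{equation}\label{eq: carrier}
 h(\wt e)\subset e^{(s+1)}\qquad\text{for every cell }e.
\end{equation}

Suppose $h$ has been defined on $\wt{\partial e}$.
The pair $(\wt e,\wt{\partial e})$ is the product of the pairs $(\wt\sigma_i,\wt{\partial\sigma_i})$.
The K\"unneth formula and Lemma \ref{lemma: modification} (2) give
\[ H_j(\wt e,\wt{\partial e};F)=0\qquad\text{for all $j>s$ and all prime fields }F. \]
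Let $j>s$ and let $A$ be the integral group $H_j(\wt e,\wt{\partial e})$.
Since $H_{j+1}(\wt e,\wt{\partial e};\F_p)=0$, the group $A$ has no $p$-torsion, for any $p$.
Also $A\otimes\mathbb Q=0$. Thus $A=0$. The universal coefficient theorem now yields
\[ H^{j+1}(\wt e,\wt{\partial e};G)=0\qquad\text{for all $j>s$ and all abelian groups }G. \]
On the other hand $e^{(s+1)}$ is $s$-connected, because $e$ is contractible, and $s\ge2$.
Hence all the groups $H^{j+1}\bigl(\wt e,\wt{\partial e};\pi_j(e^{(s+1)})\bigr)$ vanish.
By obstruction theory \cite[Corollary 4.73]{Hatcher}, $h$ extends to a map $\wt e\to e^{(s+1)}$.

The resulting map takes values in the $(s+1)$-skeleton of $P_1\times\dots\times P_n$, which can be triangulated.
If $x\in\wt e$, $x'\in\wt{e'}$ and $h(x)=h(x')$, then $e\cap e'\neq\emptyset$ by \eqref{eq: carrier}.
This is the required property.
\end{proof}

\subsection{The systems $Z(p,t,q)$}

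Fix a number $t>0$ and two primes $p,q$. The prime $p$ will govern dimension, while $q$ only determines
the lengths of blocks.

We inductively construct, for $r\ge0$, integers $L_r,D_r\geq 1$, a simplicial pair $(P_r,Q_r)$ with
$\dim P_r\le D_r$, a metric $\delta_r$ on $P_r$, and a continuous map
\[ g_r:(P_r,Q_r)\to\left([0,1]^{D_r},\partial[0,1]^{D_r}\right). \]
They will satisfy $D_r/L_r>t$ and
\begin{equation}\label{eq: essential}
 g_r\text{ induces a nonzero map on }H_{D_r}(\,\cdot\,;\F_p).
\end{equation}
We start with $L_0=1$, $D_0=\lfloor t\rfloor+1$, the cube $P_0=[0,1]^{D_0}$ with its boundary $Q_0$, and the
identity map $g_0$. Suppose stage $r$ is complete. Powers of $P_r$ carry the maximum metric.
The next stage has three steps.

\begin{itemize}
\item For a large power $m_r$ of $q$, put
\[ n_r=\lfloor m_r tL_r/D_r\rfloor+1,\qquad L_{r+1}=m_rL_r,\qquad D_{r+1}=n_rD_r. \]
Since $tL_r/D_r<1$, the difference $m_r-n_r$ tends to infinity with $m_r$.
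We take $m_r\ge2$ so large that
\begin{equation}\label{eq: density}
 t<D_{r+1}/L_{r+1}<t+2^{-r},
\end{equation}
and that there is a word $w_r\in P_r^{m_r-n_r}$ whose pairs of consecutive letters form a
$2^{-r}$-dense subset of $P_r^2$. We fix such a word.

\item Let $R_r=P_r^{n_r}$, and let $R'_r$ be the set of points with some coordinate in $Q_r$.
Triangulate the pair $(R_r,R_r')$ with simplices of diameter at most $2^{-r-1}$, and let
$\rho_r:\wt R_r\to R_r$ be the $p$-modification.
By \eqref{eq: essential}, the K\"unneth formula and Lemma \ref{lemma: modification} (1), there is a class in
$H_{D_{r+1}}(\wt R_r,\wt{R'_r};\F_p)$ on which $(g_r\times\dots\times g_r)\circ\rho_r$ is nonzero.
A singular cycle representing this class involves only finitely many simplices.
So the class comes from a simplicial pair $(P_{r+1},Q_{r+1})$ of dimension at most $D_{r+1}$ under a continuous map
\[ \lambda_r:(P_{r+1},Q_{r+1})\to(\wt R_r,\wt{R'_r}). \]
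Then $g_{r+1}=(g_r\times\dots\times g_r)\circ\rho_r\circ\lambda_r$ satisfies \eqref{eq: essential}.

\item Define
\[ \psi_r:P_{r+1}\to P_r^{m_r},\qquad \psi_r(u)=\bigl(\rho_r(\lambda_r(u)),\,w_r\bigr), \]
and choose a compatible metric $\delta_{r+1}$ on $P_{r+1}$ for which $\psi_r$ is $1$-Lipschitz.
\end{itemize}

A \textbf{configuration} $x$ consists of the following data.
For every $r\ge0$ it has a partition of $\Z$ into intervals of length $L_r$, called its \textbf{$r$-intervals},
and it gives each $r$-interval $I$ a \textbf{label} $x(I)\in P_r$.
We require that each $(r+1)$-interval $I$ be a union of $r$-intervals $I_1<\dots<I_{m_r}$, and that
\[ \bigl(x(I_1),\dots,x(I_{m_r})\bigr)=\psi_r(x(I)). \]
The configurations form an inverse limit of the nonempty compact spaces $(\Z/L_r\Z)\times P_r^\Z$.
We let $Z(p,t,q)$ be this inverse limit, with the left shift $T$, and we fix a metric $d$ on it.

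Call two configurations \textbf{$r$-close} if they have the same $r$-intervals, and their labels on each
$r$-interval meeting $[-r,r]$ are at $\delta_r$-distance at most $2^{-r}$.
The sets of $r$-close pairs are closed. They decrease with $r$ because $\psi_r$ is $1$-Lipschitz,
and their intersection is the diagonal. By compactness, for every $\varepsilon>0$,
\begin{equation}\label{eq: close}
 \text{if $r$ is sufficiently large, then all $r$-close $x,x'$ satisfy }d(x,x')<\varepsilon.
\end{equation}

\subsection{Products of the systems $Z(p,t,q)$}

In this subsection $Z_i=Z(p_i,t_i,q_i)$ for $1\le i\le n$, with repetitions allowed, and $Z=Z_1\times\dots\times Z_n$.
A superscript $i$ refers to the construction of $Z_i$.

\begin{proposition}\label{prop: minimal}
If $q_1,\dots,q_n$ are distinct, then $Z$ is minimal.
\end{proposition}

\begin{proof}
Take $(x_i),(y_i)\in Z$ and $r\ge1$.
Since $L^i_r\ge2^r\ge2r$, the interval $[-r,r]$ is covered by two consecutive $r$-intervals of $y_i$.
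Their pair of labels is within $2^{-r}$ of a pair of consecutive letters of $w^i_r$.
The word $w^i_r$ occurs at the end of every $(r+1)$-interval of $x_i$.
So there is a residue class modulo $L^i_{r+1}$ such that $T^jx_i$ is $r$-close to $y_i$ for all $j$ in that class.
The numbers $L^i_{r+1}$ are pairwise coprime, so some $j$ belongs to all $n$ classes.
By \eqref{eq: close}, the orbit of $(x_i)$ is dense.
\end{proof}

\begin{proposition}\label{prop: pure}
We have
\[ \mdim(Z)=\max_p\sum_{i:\,p_i=p}t_i. \]
\end{proposition}

\begin{proof}
\textit{The upper bound.}
Let $\varepsilon>0$, and let $r$ be so large that \eqref{eq: close} applies to every $Z_i$. Let $N\ge1$.
Partition $Z$ into finitely many clopen pieces according to the positions of the $(r+1)$-intervals of the
$n$ coordinates, and consider one piece.
Let $c_i$ be the number of $(r+1)$-intervals of the $i$-th coordinate which meet $[-r,N+r]$. Then
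\[ c_i\le\frac{N+2r}{L^i_{r+1}}+2. \]
Reading the labels of these intervals and applying $\lambda^i_r$, we map the piece to
$\prod_i\bigl(\wt R^i_r\bigr)^{c_i}$. Compose this with the map $h$ of Proposition \ref{prop: compression}.
Since $\dim R^i_r\le D^i_{r+1}$, the target has dimension at most
\[ 1+2\sum_ic_i+\max_p\sum_{i:\,p_i=p}c_iD^i_{r+1}. \]

Suppose $(x_i)$ and $(x'_i)$ have the same image. Let $I$ be one of the $c_i$ intervals above.
The points $\rho^i_r\lambda^i_r(x_i(I))$ and $\rho^i_r\lambda^i_r(x'_i(I))$ lie in intersecting simplices of $R_r^i$,
so their distance is at most $2^{-r}$.
These points list the labels of the first $n^i_r$ of the $r$-intervals in $I$, and the remaining labels are fixed.
Hence $T^jx_i$ and $T^jx_i'$ are $r$-close for all $i$ and all $0\le j<N$.
So we have an $\varepsilon$-embedding of the piece with respect to $d_N$.
Taking the disjoint union over the pieces, we obtain
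\[ \lim_{N\to\infty}\frac{\widim_\varepsilon(Z,d_N)}N\le
 \sum_i\frac2{L^i_{r+1}}+\max_p\sum_{i:\,p_i=p}\frac{D^i_{r+1}}{L^i_{r+1}}. \]
Now let $r\to\infty$ and use \eqref{eq: density}.

\medskip
\textit{The lower bound.}
By the first law in \eqref{eq: laws} we may assume that all the $p_i$ equal one prime $p$.
We begin with a single factor and omit the superscript.

Let $K$ be the inverse limit of the spaces $P_r$ under the first coordinates of the maps $\psi_r$.
By compactness there is a configuration $x^*$ in which $[0,L_r)$ is an $r$-interval for every $r$.
For $u=(u_r)\in K$, consider the configuration which agrees with $x^*$ on the negative half-line and gives $[0,L_r)$
the label $u_r$ for all $r$. This embeds $K$ in $Z(p,t,q)$.

We define the \textbf{free} nonnegative integers inductively.
The integer $0$ is free. The free integers in $[0,L_{r+1})$ are the $jL_r+l$ with $0\le j<n_r$ and $l$ free in $[0,L_r)$.
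By construction, $g_r(u_r)$ is the list of the labels of the $0$-intervals at the free integers in $[0,L_r)$.
Let $\nu(N)$ be $D_0$ times the number of free integers in $[0,N)$.

\begin{claim}\label{claim: free}
We have $\nu(N)\ge tN$ for all $N\ge1$.
\end{claim}

\begin{proof}
We show by induction on $r$ that $\nu(N)\ge ND_r/L_r$ for $N\le L_r$. This is clear for $r=0$.
If $N\le n_rL_r$, we cut $[0,N)$ at the multiples of $L_r$ and get $\nu(N)\ge ND_r/L_r\ge ND_{r+1}/L_{r+1}$.
If $n_rL_r<N\le L_{r+1}$, then $\nu(N)=D_{r+1}\ge ND_{r+1}/L_{r+1}$.
\end{proof}

We return to the product. Put $\mathcal K=\prod_iK^i\subset Z$ and $\mathcal P_r=\prod_iP^i_r$.
Choose $\varepsilon>0$ so that, for points of $Z$ at distance less than $\varepsilon$, the labels of the $0$-interval
$\{0\}$ differ by less than $1/2$ in each factor. Fix $N$ and put $\nu=\sum_i\nu^i(N)$.
Reading the labels at the free integers in $[0,N)$ gives a map $G:\mathcal K\to[0,1]^\nu$.
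For large $r$ it factors through $\mathcal P_r$, where it consists of some of the coordinates of
$g=g^1_r\times\dots\times g^n_r$. We use the letter $G$ for these maps too.
Let $c$ denote the center $(1/2,\dots,1/2)$ of a unit cube of any dimension.

Suppose that $\widim_\varepsilon(\mathcal K,d_N)<\nu$.
By Lemma \ref{lemma: approximation}, $G$ is approximated with error less than $1/2$ by a map whose image lies in a
polyhedron of dimension less than $\nu$. After a small translation, we get a continuous $G':\mathcal K\to\R^\nu$ such that
\begin{equation}\label{eq: avoid}
 \norm{G'-G}<1/2\quad\text{and}\quad G'\neq c\quad\text{at every point}.
\end{equation}
By the Stone--Weierstrass theorem we may assume that $G'$ comes from a continuous map on some $\mathcal P_r$.
Then \eqref{eq: avoid} holds on a neighborhood of the image of $\mathcal K$ in $\mathcal P_r$.
That image is the decreasing intersection of the images of the compact spaces $\mathcal P_{r'}$, $r'\ge r$.
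So, after increasing $r$, we may assume that \eqref{eq: avoid} holds on all of $\mathcal P_r$.

Put $D=\sum_iD^i_r$, and let $\mathcal Q\subset\mathcal P_r$ be the set of points with some coordinate in $Q^i_r$.
Define $g':\mathcal P_r\to\R^D$ by replacing the coordinates $G$ of $g$ by $G'$.
Then $g'$ misses $c$, and $\norm{g'-g}<1/2$. On $\mathcal Q$ we have $\norm{g-c}=1/2$.
Hence the straight line homotopy from $g$ to $g'$ is a homotopy of maps
\[ (\mathcal P_r,\mathcal Q)\to(\R^D,\R^D\setminus\{c\}). \]
It follows that $g$ induces zero on $H_D(\,\cdot\,;\F_p)$.
This contradicts \eqref{eq: essential} and the K\"unneth formula over $\F_p$.

Therefore $\widim_\varepsilon(Z,d_N)\ge\nu\ge N\sum_it_i$ by Claim \ref{claim: free}.
As $\varepsilon$ does not depend on $N$, the lower bound follows.
\end{proof}

\subsection{Proof of Theorem \ref{theorem: main}}

The implication $(2)\Rightarrow(1)$ is trivial, and $(1)\Rightarrow(3)$ is \eqref{eq: laws}. Assume (3).

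\begin{claim}\label{claim: Hahn-Banach}
There are numbers $a_{ij}\ge0$ $(i,j\ge1)$ such that $\varphi(k)=\sup_j\sum_ia_{ij}k_i$ for all $k\in\mathcal N$.
\end{claim}

\begin{proof}
Let $V$ be the rational vector space of finitely supported rational sequences, with standard basis $e_1,e_2,\dots$.
For $v\in V$ put $\Theta(v)=\varphi(n|v_1|,n|v_2|,\dots)/n$, where $n\geq 1$ is a common denominator of the $v_i$.
By (3), $\Theta$ is well defined and is a seminorm on $V$.
Given $k\in\mathcal N$, the Hahn--Banach theorem provides a $\mathbb Q$-linear map $\Lambda:V\to\R$ with
$\Lambda\le\Theta$ and $\Lambda(k)=\varphi(k)$.
Put $a_i=|\Lambda(e_i)|$. Since $\Theta$ is unaffected by changing the signs of coordinates, we have
$\sum_ia_il_i\le\varphi(l)$ for all $l\in\mathcal N$. For $l=k$ the reverse inequality also holds.
Now let $k$ run through the countable set $\mathcal N$.
\end{proof}

Choose distinct primes $p_1,p_2,\dots$, and choose primes $q_{ij}$ which are distinct for distinct pairs $(i,j)$. Set
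\[ X_i=\prod_{j:\,a_{ij}>0}Z(p_j,a_{ij},q_{ij}), \]
where an empty product is a point.
A countable product is minimal if all its finite subproducts are.
So $X_1\times X_2\times\cdots$ is minimal by Proposition \ref{prop: minimal}.
By Lemma \ref{lemma: products} and Proposition \ref{prop: pure},
\[ \mdim\left(X_1^{k_1}\times X_2^{k_2}\times\cdots\right)=\sup_j\sum_ia_{ij}k_i=\varphi(k). \]
This proves (2), and Theorem \ref{theorem: main} follows.

\section{Proof of Theorem \ref{theorem: additive}}

Throughout this section $J=[-1,1]$.

\subsection{Removing a cube}

\begin{proposition}\label{prop: desuspension}
Let $n\ge2$, $N\geq 1$ and $0<\delta\le1/2$.
Let $P$ and $E$ be simplicial complexes with $\dim P\le2n-1$ and $\dim E\le n+N$, and let $f:P\to\R^D$ be continuous.
Suppose that a continuous map $\phi:P\times J^N\to E$ and a piecewise linear map $\theta:E\to\R^D\times\R^N$ satisfy
\[ \norm{\theta(\phi(z,u))-(f(z),u)}<\delta\qquad(z\in P,\ u\in J^N). \]
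Then there is a continuous map $f'$ from $P$ to a finite polyhedron in $\R^D$ of dimension at most $n$ such that
$\norm{f'-f}<3\delta$ everywhere.
\end{proposition}

\begin{proof}
Let $\Gamma\subset\R^D$ be the set of points having at least $n+1$ coordinates in $\delta(\Z+\frac12)$.
It is a locally finite union of affine subspaces of codimension $n+1$.
Thus $\Gamma\times\{0\}$ has codimension greater than $\dim E$ in $\R^D\times\R^N$.
After a small translation we may assume that $\theta(E)$ misses it.

Write $\theta\circ\phi=(G,U)$. On the set where $\norm u>1/2$, the segment from $U(z,u)$ to $u$ avoids $0$.
Interpolating along these segments, we can change $U$ so that $U(z,u)=u$ for $u\in\partial J^N$, while
$(G,U)$ still misses $\Gamma\times\{0\}$.

Subdivide $P$ so that $f(\sigma)$ has diameter less than $\delta$ for every simplex $\sigma$.
Let $B_\sigma$ be the open $\delta$-neighborhood of the convex hull of $f(\sigma)$, and put
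\[ Y_\sigma=B_\sigma\setminus\Gamma,\qquad W_\sigma=(B_\sigma\times\R^N)\setminus(\Gamma\times\{0\}). \]
Let $\Omega_\sigma$ be the space of continuous maps $J^N\to W_\sigma$ whose $\R^N$-component is the identity on
$\partial J^N$. We embed $Y_\sigma$ in $\Omega_\sigma$ by sending $y$ to the map $u\mapsto(y,u)$.
All these spaces increase with $\sigma$.

\begin{claim}\label{claim: Freudenthal}
The pair $(\Omega_\sigma,Y_\sigma)$ is $(2n-1)$-connected.
\end{claim}

\begin{proof}
We drop the subscript. Since $B$ is open and convex, $Y$ is nonempty and $(n-1)$-connected by general position.
Let $W'$ be the space obtained by attaching $Y\times J^N$ to $B\times\partial J^N$ along $Y\times\partial J^N$.
The space $W$ is the union of the open sets $Y\times\R^N$ and $B\times(\R^N\setminus\{0\})$, whose intersection is
$Y\times(\R^N\setminus\{0\})$. Comparing homotopy pushouts, we see that the natural map $W'\to W$ is a weak equivalence.

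Fix $y_0\in Y$. The subspace $(B\times\partial J^N)\cup(\{y_0\}\times J^N)$ of $W'$ is contractible.
Collapsing it gives a weak equivalence from $W'$ to the $N$-fold reduced suspension $\Sigma^NY$.

Let $\Omega'$ be the space of maps $J^N\to W'$ which send each $u\in\partial J^N$ into $B\times\{u\}$.
Restriction to the boundary makes $\Omega'$ and $\Omega$ fibrations over the convex set $C(\partial J^N,B)$.
Their fibers over the constant map $y_0$ are spaces of extensions of a fixed map on $\partial J^N$,
and a weak equivalence of targets induces a weak equivalence of such spaces.
So the two maps above induce weak equivalences
\[ \Omega\longleftarrow\Omega'\longrightarrow\Omega^N\Sigma^NY, \]
where the last term is the $N$-fold loop space.
The embedding $Y\to\Omega$ factors through $\Omega'$, and it corresponds on the right to the suspension map
$Y\to\Omega^N\Sigma^NY$.
The latter is $(2n-1)$-connected by the Freudenthal theorem \cite[Corollary 4.24]{Hatcher}.
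\end{proof}

The map $z\mapsto(G(z,\cdot),U(z,\cdot))$ sends each simplex $\sigma$ into $\Omega_\sigma$.
We have $\dim P\le2n-1$. So Claim \ref{claim: Freudenthal} and the homotopy extension property allow us to deform
this map, by induction on the skeleta and keeping each $\sigma$ inside $\Omega_\sigma$, until it sends each
$\sigma$ into $Y_\sigma$.
We obtain a continuous map $G':P\to\R^D\setminus\Gamma$ with $G'(\sigma)\subset B_\sigma$.
In particular $\norm{G'-f}<2\delta$.

By compactness there is $0<\zeta<\delta/2$ such that every point of $G'(P)$ has at most $n$ coordinates within
$\zeta$ of $\delta(\Z+\frac12)$.
Let $\kappa:\R\to\R$ be the continuous function which rounds to the nearest point of $\delta\Z$ outside the
$\zeta$-neighborhood of $\delta(\Z+\frac12)$, and is linear on each component of that neighborhood.
Applying $\kappa$ to each coordinate of $G'$ moves points by at most $\delta/2$.
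The result is a map $f'$ into a bounded part of the $n$-skeleton of the cubical grid with vertices $\delta\Z^D$.
\end{proof}

\subsection{Proof of Theorem \ref{theorem: additive}}

We have $\mdim(K^\Z)=\dim K$ \cite{LW}, so ``$\le$'' follows from \eqref{eq: laws}.
The complex $K$ contains a cube of dimension $\dim K$. By induction it is therefore enough to prove
\[ \mdim(X\times J^\Z)\ge a+1,\qquad\text{where }a=\mdim(X). \]
For $a=0$ or $a=\infty$ this follows from the first law in \eqref{eq: laws}.
Suppose that $0<a<\infty$ and that the inequality fails. Choose $b$ with
\[ a/2<b<a,\qquad \mdim(X\times J^\Z)<b+1. \]

Let $\varepsilon>0$. Choose a continuous map $F:X\to\R^\ell$ and $0<\delta\le1/2$ such that
$\norm{F(x)-F(x')}<8\delta$ implies $d(x,x')<\varepsilon$.
For example, $F$ can list the distances to the points of a fine finite net.
Write $F_N=(F,F\circ T,\dots,F\circ T^{N-1})$.

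Regard $J^L$ as the set of sequences in $J^\Z$ supported on $[0,L)$.
By the choice of $b$ and Lemma \ref{lemma: approximation}, there are $L\ge1$, a simplicial complex $E_0$ of dimension
less than $(b+1)L$, a continuous map $\phi_0:X\times J^L\to E_0$ and a piecewise linear map
$\theta_0:E_0\to\R^{\ell L}\times\R^L$ such that
\[ \norm{\theta_0(\phi_0(x,u))-(F_L(x),u)}<\delta\qquad(x\in X,\ u\in J^L). \]
To apply Proposition \ref{prop: desuspension}, we must replace $X$ by a simplicial complex of controlled dimension.
We do so by passing to a much longer time interval.

Embed $E_0$ in some $\R^M$, and let $\tau:O\to E_0$ be a retraction from an open neighborhood.
Consider the Banach space $\mathcal B=C(J^L,\R^M)\times\R^{\ell L}$ and the continuous map
\[ \Phi:X\to\mathcal B,\qquad\Phi(x)=(\phi_0(x,\cdot),F_L(x)). \]
Let $\mathcal O\subset\mathcal B$ be the set of $(\gamma,y)$ such that $\gamma(J^L)\subset O$ and
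\[ \norm{\theta_0(\tau(\gamma(u)))-(y,u)}<\delta\qquad\text{for all }u\in J^L. \]
This is an open neighborhood of the compact set $\Phi(X)$.
Choose $0<\eta<\delta$ so that $\mathcal O$ contains the $\eta$-neighborhood of $\Phi(X)$.
Then choose $\varepsilon'>0$ so that $d(x,x')<\varepsilon'$ implies $\norm{\Phi(x)-\Phi(x')}<\eta$.

Let $N=kL$ and $n=\lceil bN\rceil$. Since $a<2b$, for all large $k$ there is an $\varepsilon'$-embedding
$j:(X,d_N)\to P$ with $\dim P\le2n-1$.
Apply Lemma \ref{lemma: approximation} to the map $(\Phi\circ T^{iL})_{0\le i<k}$ from $X$ to $\mathcal B^k$.
We get continuous maps $(\gamma_i,y_i):P\to\mathcal O$, $0\le i<k$, such that $f=(y_0,\dots,y_{k-1})$ satisfies
$\norm{f\circ j-F_N}<\delta$. Define
\[ \phi:P\times(J^L)^k\to E_0^k,\qquad
 \phi(z,u_0,\dots,u_{k-1})=\bigl(\tau(\gamma_i(z)(u_i))\bigr)_{0\le i<k}, \]
and let $\theta$ be the product of $k$ copies of $\theta_0$, with the coordinates reordered.
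We have $\dim E_0^k\le n+N$. By the definition of $\mathcal O$, the maps $f,\phi,\theta$ satisfy the hypothesis of
Proposition \ref{prop: desuspension}.

Let $f'$ be the map given by that proposition. Then $\norm{f'\circ j-F_N}<4\delta$.
If $f'(j(x))=f'(j(x'))$, it follows that $\norm{F_N(x)-F_N(x')}<8\delta$, and so $d_N(x,x')<\varepsilon$. Thus
\[ \widim_\varepsilon(X,d_N)\le\lceil bN\rceil \]
for all large multiples $N$ of $L$.
Since $\varepsilon$ was arbitrary, we get $\mdim(X)\le b<a$. This contradiction proves
Theorem \ref{theorem: additive}.

\end{document}
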